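\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\Fin}{Fin}

\begin{document}

\title[A powerful type without the strict order property]{A powerful type without the strict order property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-isolated type is powerful if every model which realizes it realizes all types. We construct a complete, decidable, small theory without the strict order property which has non-isolated types, all of them powerful. This answers the NSOP case of a problem of Pillay and Tanovi\'c. The theory has exactly two countable homogeneous models, and it still has a powerful type after any finite set of elements is named. It is obtained from Brouwerian semilattices, in a way that resembles the method by which Harrison-Trainor made abelian $p$-groups first-order.
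\end{abstract}

\maketitle

\section{Introduction}

A complete theory is \emph{Ehrenfeucht} if it has more than one, but only finitely many, countable models. The classical examples are expansions of dense linear orders and dense trees. A conjecture dating from the 1970s says that this is no accident: every Ehrenfeucht theory should have the strict order property (see \cite[Conjecture 1]{PT}).

The main general tool for studying Ehrenfeucht theories is that they have powerful types. We will show that a powerful type is not enough to produce a definable order, even if the theory is small and all of its non-isolated types are powerful. This is Theorem \ref{thm:main} below, which answers a question of Pillay and Tanovi\'c.

\subsection{Powerful Types}

Languages are countable, and types are complete and have finitely many variables. A complete theory is \emph{small} if it has countably many types over $\emptyset$. A small theory has a prime model over each finite set.

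\begin{definition}
A non-isolated type $p$ over $\emptyset$ is \emph{powerful} if every model which realizes $p$ realizes every type over $\emptyset$.
\end{definition}

\noindent Benda \cite{Benda} proved that every Ehrenfeucht theory has a powerful type. So one way to show that a class of theories has no Ehrenfeucht member is to show that it admits no powerful types. Superstable theories \cite{Lachlan,Pillay83}, stable theories with finite coding \cite{Hrushovski}, and supersimple theories \cite{Kim} are never Ehrenfeucht. In a stable Ehrenfeucht theory a powerful type must have infinite preweight with respect to itself, and Herwig \cite{Herwig} constructed a small stable theory with a type having this weaker property.

\subsection{The Strict Order Property}

A theory has the \emph{strict order property} if, in one of its models, some formula with parameters defines a partial order on tuples with an infinite chain. Otherwise it is \emph{NSOP}. An Ehrenfeucht theory is known to have the strict order property if it has few links \cite{Pillay80}, if it is an increasing union of $\aleph_0$-categorical theories \cite{Tsuboi}, or if it has infinitely many distinct constants \cite{Tanovic}. In their survey, Pillay and Tanovi\'c observe that the known powerful types all occur in theories with the strict order property, and ask:

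\begin{question}[Problem 5 of \cite{PT}]\label{q:PT}
Is there a small NSOP (stable) theory with a powerful type?
\end{question}

\noindent For NSOP theories the answer is yes, in a strong form.

\begin{theorem}\label{thm:main}
There is a complete, decidable, small theory $T$ with quantifier elimination such that:
\begin{enumerate}
	\item $T$ has a non-isolated type, and every non-isolated type of $T$ is powerful.
	\item If $A$ is a finite subset of a model $\mc{M}$ of $T$, then the theory of $(\mc{M},a)_{a \in A}$ has a powerful $1$-type.
	\item $T$ does not have the strict order property.
\end{enumerate}
\end{theorem}

\noindent We define $T$ in Section \ref{sec:theory}, prove (1) and (2) in Section \ref{sec:algebra}, and prove (3) in Section \ref{sec:cycles}. In fact, we show there that every formula with an infinite chain has a cycle.

Sudoplatov \cite{SudoplatovBook} describes generic constructions, based on his powerful digraphs \cite{SudoplatovDigraphs}, which are claimed to yield even stable Ehrenfeucht theories. The later survey \cite{PT} lists both Question \ref{q:PT} and the existence of such theories as open. We have not verified those constructions, and we do not use them. The idea that one realization of a type should force others along paths of unbounded length, rather than through a single transitive formula, appears in his work.

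\subsection{Slicing an Algebraic Structure}

Harrison-Trainor \cite{HT} turned the non-elementary class of abelian $p$-groups into an elementary class by slicing it. There is one predicate for the elements of order $p^n$, and one relation for each way of adding elements of orders $p^\ell$ and $p^m$ to get an element of order $p^n$. Because $n$ is bounded in terms of $\ell$ and $m$, the group laws become first-order schemata. The group itself is recovered by an infinite disjunction, and compactness contributes only a pure set of elements lying in no slice.

Our construction has a similar form, and hides an order from first-order logic. The elements of a model of $T$ are thought of as propositional variables, and the object that we slice is a set of propositions in these variables which is closed under deduction. Each proposition in the set is given a finite \emph{cost}, and there are predicates saying that a proposition has cost at most $n$. The bound in \cite{HT} is $\max(\ell,m)$. Ours is $\ell+m$, and so the relation ``$x \to y$ has finite cost'' is transitive although the individual slices are not.

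The choice of logic matters. We use the conjunction--implication fragment of intuitionistic logic, whose algebras are the Brouwerian semilattices. Its local finiteness will make $T$ small. Its deduction and interpolation theorems will give quantifier elimination. Finally, one can always adjoin an unprovable proposition which follows from every unprovable proposition, and this will give the powerful type. The last step is impossible in classical logic.

\subsection{Countable Models}

If one counts only homogeneous models, then $T$ behaves like an Ehrenfeucht theory.

\begin{corollary}
There is a small NSOP theory with exactly two countable homogeneous models.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}(1), each model of $T$ either is atomic or realizes every type, and not both. A countable homogeneous model is determined by the types it realizes (see \cite[Chapter 4]{Marker}). So the countable homogeneous models of $T$ are the prime model and the countable saturated model.
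\end{proof}

Each model $\mc{M}$ of $T$ has an associated Brouwerian semilattice $\HH(\mc{M})$, obtained by declaring the propositions of finite cost to be true. This is a complete invariant.

\begin{theorem}\label{thm:models}
Countable models $\mc{M}$ and $\mc{M}'$ of $T$ are isomorphic if and only if $\HH(\mc{M}) \cong \HH(\mc{M}')$. There are infinitely many countable models of $T$.
\end{theorem}

So $T$ is not a counterexample to the conjecture on Ehrenfeucht theories. It shows that a proof of that conjecture must use more than powerful types, or the number of homogeneous models. Also, $T$ is unstable (Lemma \ref{lem:ip}), and we do not settle the stable case of Question \ref{q:PT}. An intermediate problem is:

\begin{question}
Is there a small simple theory with a powerful type?
\end{question}

\section{Brouwerian semilattices}\label{sec:brouwer}

In this section we collect the facts about Brouwerian semilattices that we need. They are all known; a general reference is \cite{Kohler}.

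\begin{definition}
A \emph{Brouwerian semilattice} is a meet-semilattice $(H,\wedge)$ with a greatest element $\top$ and a binary operation $\to$ such that
\[ a \wedge b \leq c \quad\text{if and only if}\quad a \leq b \to c. \]
A \emph{filter} is an upward closed subset which contains $\top$ and is closed under $\wedge$.
\end{definition}

\noindent Note that $a \to b = \top$ if and only if $a \leq b$. Brouwerian semilattices form a variety. The preimage of $\top$ under a homomorphism is a filter. Conversely, each filter $G$ gives a quotient $H/G$, in which $[a] \leq [b]$ if and only if $a \to b \in G$, and $[a] = \top$ if and only if $a \in G$.

Let $F(X)$ be the free Brouwerian semilattice on a set $X$. It consists of the propositional formulas built from $X$ using $\top$, $\wedge$, and $\to$, up to intuitionistic equivalence, ordered by intuitionistic entailment. We call its elements \emph{propositions}, and keep the word \emph{formula} for first-order logic. An injection $X \to Y$ induces an embedding $F(X) \to F(Y)$, and for $X \subseteq Y$ we regard $F(X)$ as a subset of $F(Y)$. We have $F(\emptyset) = \{\top\}$ and $F(\{x\}) = \{x,\top\}$. If $A$ is finite, then $\bigwedge A$ is the least element of $F(A)$; this follows by induction on propositions, using $\psi \leq \varphi \to \psi$.

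\begin{theorem}[Diego's Theorem, see \cite{Diego,Kohler}]\label{thm:diego}
If $A$ is finite, then $F(A)$ is finite.
\end{theorem}

\noindent Intuitionistic propositional logic is decidable, so we can compute $F(A)$ by closing $A \cup \{\top\}$ under the operations until nothing new appears.

Interpolation for this fragment is also known (see \cite{Renardel}). Since it is important that no disjunctions occur in the interpolant, we recall the argument.

\begin{lemma}\label{lem:interp}
If $\gamma \in F(C)$, $\beta \in F(B)$, and $\gamma \leq \beta$, then there is $\alpha \in F(B \cap C)$ with $\gamma \leq \alpha \leq \beta$.
\end{lemma}
\begin{proof}
We use Maehara's method \cite[Chapter 4]{TS}. A valid sequent of the fragment has a cut-free proof in the intuitionistic sequent calculus, which involves only the rules for $\top$, $\wedge$, and $\to$. By induction on a cut-free proof of $\Gamma,\Delta \vdash \theta$, we find $\alpha$ with $\Gamma \vdash \alpha$ and $\alpha,\Delta \vdash \theta$, each of whose variables occurs both in $\Gamma$ and in $\Delta \cup \{\theta\}$.

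For an axiom, take $\alpha = \theta$ if $\theta \in \Gamma$, and $\alpha = \top$ otherwise. For $\wedge$-left keep the interpolant of the premise, and do the same for $\to$-right, putting the new hypothesis in $\Delta$. For $\wedge$-right, and for $\to$-left with its principal formula in $\Delta$, take the conjunction of the interpolants of the two premises.

The remaining case is $\to$-left with principal formula $\varphi \to \psi \in \Gamma$. From the premise $\Gamma,\Delta \vdash \varphi$, with the roles of $\Gamma$ and $\Delta$ exchanged, we get $\alpha_1$ with $\Delta \vdash \alpha_1$ and $\alpha_1,\Gamma \vdash \varphi$. From the other premise we get $\alpha_2$ with $\Gamma,\psi \vdash \alpha_2$ and $\alpha_2,\Delta \vdash \theta$. Then $\alpha_1 \to \alpha_2$ is as required.
\end{proof}

\begin{definition}
Given a Brouwerian semilattice $H$, let $H^+$ be the partial order obtained by adding a new element $s$ which is below $\top$ and above every other element of $H$.
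\end{definition}

\begin{lemma}\label{lem:plus}
$H^+$ is a Brouwerian semilattice and $H$ is a subalgebra of it. If $H_0$ is a subalgebra of $H$, then $H_0^+$ is a subalgebra of $H^+$.
\end{lemma}
\begin{proof}
The element $s$ is comparable with everything, so meets exist and those of $H$ are unchanged. For $a,b \in H$ we have $s \wedge a \leq b$ if and only if $a \leq b$, as one sees by treating the cases $a = \top$ and $a \neq \top$ separately. This holds if and only if $s \leq a \to b$. So the implications of $H$ are also unchanged. The remaining implications are $s \to a = a$ for $a \in H$, $\top \to s = s$, and $a \to s = \top$ for $a \leq s$. These formulas also prove the last statement.
\end{proof}

\section{\texorpdfstring{The Theory $T$}{The Theory T}}\label{sec:theory}

We begin with the structures that the language of $T$ is meant to describe.

\begin{definition}
A \emph{cost function} on a set $X$ is a map $c \colon F(X) \to \omega \cup \{\infty\}$ such that:
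\begin{enumerate}[label=(C\arabic*)]
	\item $c(\varphi) = 0$ if and only if $\varphi = \top$.
	\item If $\varphi \wedge \psi \leq \theta$, then $c(\theta) \leq c(\varphi) + c(\psi)$.
\end{enumerate}
For $A \subseteq X$, we write $c \res A$ for the restriction of $c$ to $F(A)$. For cost functions $c$ and $d$ on $X$ and $N \in \omega$, we write $c \equiv_N d$ if $c(\varphi) = d(\varphi)$ whenever one of these two values is at most $N$.
\end{definition}

\noindent Taking $\psi = \top$ in (C2), we see that $\varphi \leq \theta$ implies $c(\theta) \leq c(\varphi)$.

\begin{definition}
Let $(c_i)_{i \in I}$ be a finite family of cost functions on finite sets $X_i$. Their \emph{sum} $\bigoplus_i c_i$ is the function on $F(\bigcup_i X_i)$ whose value at $\theta$ is
\[ \min \Big\{ \sum_{i \in I} c_i(\varphi_i) \;:\; \varphi_i \in F(X_i) \text{ for each $i$, and } \bigwedge_{i \in I} \varphi_i \leq \theta \Big\}. \]
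\end{definition}

\noindent The sum is a cost function. For (C1), a family $(\varphi_i)$ has total cost $0$ only if every $\varphi_i$ is $\top$. For (C2), if $(\varphi_i)$ and $(\psi_i)$ attain the minimum for $\varphi$ and $\psi$, use the family $(\varphi_i \wedge \psi_i)$ for $\theta$. On $F(X_i)$ the sum is at most $c_i$. The next lemma gives a condition for equality.

\begin{lemma}\label{lem:amalg}
Let $b$ and $c$ be cost functions on finite sets $B$ and $C$. If $b(\alpha) \leq c(\alpha)$ for all $\alpha \in F(B \cap C)$, then $b \oplus c$ extends $b$. In particular, if $b$ and $c$ agree on $F(B \cap C)$, then $b \oplus c$ extends both.
\end{lemma}
\begin{proof}
Suppose that $\beta \wedge \gamma \leq \theta$, where $\beta,\theta \in F(B)$ and $\gamma \in F(C)$. Then $\gamma \leq \beta \to \theta$, so by Lemma \ref{lem:interp} there is $\alpha \in F(B \cap C)$ with $\gamma \leq \alpha$ and $\alpha \wedge \beta \leq \theta$. Hence
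\[ b(\theta) \leq b(\beta) + b(\alpha) \leq b(\beta) + c(\alpha) \leq b(\beta) + c(\gamma). \]
Taking the minimum, $b(\theta) \leq (b \oplus c)(\theta)$.
\end{proof}

A formula can mention only finitely many slices. So to write down extension axioms, we need to know that the existence of an approximate extension depends on only finitely many slices of the base.

\begin{lemma}\label{lem:approx}
Let $A \subseteq B$ be finite, let $N \in \omega$, and put $N' = N \cdot |F(B)|$. Let $c$ be a cost function on $A$ and $d$ a cost function on $B$ with $c \equiv_{N'} d \res A$. Then there is a cost function $e$ on $B$ which extends $c$ and satisfies $e \equiv_N d$.
\end{lemma}
\begin{proof}
Let $\beta_0$ be the meet of all $\beta \in F(B)$ with $d(\beta) \leq N$, so that $d(\beta_0) \leq N'$. Put $d'(\theta) = d(\theta)$ if $\theta \geq \beta_0$, and $d'(\theta) = \infty$ otherwise. The propositions above $\beta_0$ form a filter, so $d'$ is a cost function. Its finite values are at most $N'$. Thus, if $\alpha \in F(A)$ and $d'(\alpha)$ is finite, then $c(\alpha) = d(\alpha) = d'(\alpha)$. By Lemma \ref{lem:amalg}, $e = c \oplus d'$ extends $c$.

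If $d(\theta) \leq N$, then $\theta \geq \beta_0$, and so $e(\theta) \leq d'(\theta) = d(\theta)$. If $e(\theta) \leq N$, choose $\alpha \in F(A)$ and $\beta \in F(B)$ with $\alpha \wedge \beta \leq \theta$ and $e(\theta) = c(\alpha) + d'(\beta)$. Both summands are at most $N$, so they are equal to $d(\alpha)$ and $d(\beta)$, and $d(\theta) \leq e(\theta)$. Together these two implications give $e \equiv_N d$.
\end{proof}

The language $\mc{L}$ of $T$ has a $k$-ary relation $R_{\varphi,n}$ for each $k \geq 1$, each $\varphi \in F(\{v_1,\ldots,v_k\})$, and each $n \in \omega$. A set $X$ with a cost function $c$ becomes an $\mc{L}$-structure if we let $R_{\varphi,n}(\bar{a})$ hold exactly when the entries of $\bar{a}$ are distinct and $c(\varphi(\bar{a})) \leq n$.

Let $D(\bar{x})$ say that the entries of $\bar{x}$ are distinct. Given a cost function $d$ on a finite enumerated set and $N \in \omega$, let $\delta_{d,N}(\bar{x})$ be the conjunction of $D(\bar{x})$ with the formulas $R_{\varphi,n}(\bar{x})$ for $n \leq N$ and $d(\varphi) \leq n$, and the formulas $\neg R_{\varphi,n}(\bar{x})$ for $n \leq N$ and $d(\varphi) > n$. This conjunction is finite by Theorem \ref{thm:diego}. It says that the cost function on $\bar{x}$ is $\equiv_N d$. For the empty tuple we take it to be true.

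The axioms of $T$ are as follows. We write $\&$ and $\Rightarrow$ for the first-order connectives.
\begin{enumerate}[label=(A\arabic*)]
\item For all $\varphi$ and $n$:
\[ (\forall \bar{x}) \big[ R_{\varphi,n}(\bar{x}) \Rightarrow D(\bar{x}) \big]. \]
\item \textit{(Only $\top$ is free of cost.)} For each arity, and all $\varphi \neq \top$:
\[ (\forall \bar{x}) \big[ D(\bar{x}) \Rightarrow \big( R_{\top,0}(\bar{x}) \;\&\; \neg R_{\varphi,0}(\bar{x}) \big) \big]. \]
\item \textit{(Deduction.)} Whenever $\bar{x}$, $\bar{y}$, and $\bar{w}$ are non-repeating tuples of variables from $\bar{z}$, $\varphi(\bar{x}) \wedge \psi(\bar{y}) \leq \theta(\bar{w})$ in $F(\bar{z})$, and $\ell + m \leq n$:
\[ (\forall \bar{z}) \big[ \big( D(\bar{z}) \;\&\; R_{\varphi,\ell}(\bar{x}) \;\&\; R_{\psi,m}(\bar{y}) \big) \Rightarrow R_{\theta,n}(\bar{w}) \big]. \]
\item \textit{(Extension.)} For all finite $A \subseteq B$, all cost functions $d$ on $B$, and all $N$, with $N' = N \cdot |F(B)|$ and with $\bar{x}$ and $\bar{y}$ corresponding to $A$ and $B \setminus A$:
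\[ (\forall \bar{x}) \big[ \delta_{d \res A,N'}(\bar{x}) \Rightarrow (\exists \bar{y})\, \delta_{d,N}(\bar{x},\bar{y}) \big]. \]
\end{enumerate}

The models of (A1)--(A3) are exactly the sets with a cost function. Indeed, in such a model, (A3) with $\psi = \top$ and $m = 0$ shows that for non-repeating $\bar{a}$ the truth of $R_{\varphi,n}(\bar{a})$ depends only on $n$ and the proposition $\varphi(\bar{a})$, and persists when $n$ increases. Let $c(\varphi(\bar{a}))$ be the least $n$ for which it is true, or $\infty$ if there is none. Then (A2) and (A3) give (C1) and (C2). We write $c_{\mc{M}}$ for the cost function of a model $\mc{M}$. The embeddings are the injections which preserve costs.

\begin{lemma}\label{lem:qe}
$T$ is consistent, complete, decidable, and small, and has quantifier elimination. If $\mc{M} \models T$ is $\aleph_0$-saturated, $A \subseteq \mc{M}$ is finite, and $d$ is a cost function on a finite set $B \supseteq A$ which extends $c_{\mc{M}} \res A$, then $(B,d)$ embeds in $\mc{M}$ over $A$.
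\end{lemma}
\begin{proof}
By Theorem \ref{thm:diego} there are only countably many cost functions on each finite set. The class of finite sets with a cost function is closed under substructures, and by Lemma \ref{lem:amalg} it has the amalgamation and joint embedding properties. So it has a Fra\"iss\'e limit, which satisfies (A1)--(A3). It also satisfies (A4): a tuple satisfying $\delta_{d \res A,N'}$ has, by Lemma \ref{lem:approx}, an abstract extension satisfying $\delta_{d,N}$, and this extension embeds in the limit over the tuple. Thus $T$ is consistent.

Let $\mc{M}$, $A$, $B$, and $d$ be as in the statement, and let $\bar{a}$ enumerate $A$. By (A4), each of the formulas $\delta_{d,N}(\bar{a},\bar{y})$ has a solution in $\mc{M}$. They become stronger as $N$ grows, so by saturation they have a common solution. This gives the embedding.

It follows that the isomorphisms between finite substructures of any two $\aleph_0$-saturated models, including the empty map, form a back-and-forth system. So $T$ is complete and eliminates quantifiers. The type of a non-repeating tuple is therefore determined by its cost function, and $T$ is small. Finally, the axioms can be listed effectively, so $T$, being complete, is decidable.
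\end{proof}

So, for a finite subset $A$ of a model, the types over $A$ of non-repeating tuples disjoint from $A$ correspond exactly to the cost functions on finite sets $B \supseteq A$ which extend the cost function of $A$. We will identify the two. Every type over $A$ is obtained from one of these by repeating coordinates and adding coordinates from $A$, so it is enough to consider these types. The type $d$ is axiomatized over $A$ by the formulas $\delta_{d,N}$.

\begin{lemma}\label{lem:ip}
$T$ has the independence property.
\end{lemma}
\begin{proof}
Let $A$ be finite, and give every $\varphi \neq \top$ in $F(A)$ infinite cost. Let $u \notin A$. For $S \subseteq A$ put $\gamma_S = \bigwedge_{a \in S} (a \to u)$. Define a cost function $d_S$ on $A \cup \{u\}$ by giving $\theta \neq \top$ cost $1$ if $\theta \geq \gamma_S$, and cost $\infty$ otherwise. Substituting $\top$ for $u$ shows that the only element of $F(A)$ above $\gamma_S$ is $\top$. So $d_S$ is a type over $A$. If $a \in A \setminus S$, the two-valued assignment making only $a$ true shows that $\gamma_S \nleq a \to u$. So $d_S(a \to u) \leq 1$ if and only if $a \in S$.
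\end{proof}

\section{\texorpdfstring{From a model of $T$ to a Brouwerian semilattice}{From a model of T to a Brouwerian semilattice}}\label{sec:algebra}

We now put the slices back together. The resulting algebra forgets the finite costs, but we will see that it remembers which types are isolated.

\begin{definition}
Let $c$ be a cost function on $X$. Let $\Fin(c)$ be the set of propositions of finite cost, which is a filter by (C1) and (C2). Define $\HH(c) = F(X)/\Fin(c)$. For a model $\mc{M}$, define $\HH(\mc{M}) = \HH(c_{\mc{M}})$.
\end{definition}

\noindent For $A \subseteq X$, we regard $\HH(c \res A)$ as a subalgebra of $\HH(c)$. The next two lemmas let us prescribe the filter $\Fin(c)$.

\begin{lemma}\label{lem:enlarge}
Let $c$ be a cost function on a finite set, let $G \supseteq \Fin(c)$ be a filter, and let $K \in \omega$ be larger than every finite value of $c$. Let $c^{G,K}$ take the value $K$ on $G \setminus \Fin(c)$, and agree with $c$ elsewhere. Then $c^{G,K}$ is a cost function and $\Fin(c^{G,K}) = G$.
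\end{lemma}
\begin{proof}
Only (C2) needs checking. The function $c^{G,K}$ is equal to $\min(c,K)$ on $G$, and to $\infty$ outside $G$. Suppose that $\varphi \wedge \psi \leq \theta$. We may assume that $\varphi,\psi \in G$. Then $\theta \in G$, and $\min(c(\theta),K) \leq \min(c(\varphi),K) + \min(c(\psi),K)$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $b$ and $c$ be cost functions on finite sets $B$ and $C$ which agree on $F(B \cap C)$. Let $G$ be a filter of $F(B \cup C)$ with $G \cap F(B) = \Fin(b)$ and $G \cap F(C) = \Fin(c)$. Then there is a cost function $e$ on $B \cup C$ which extends both $b$ and $c$ and has $\Fin(e) = G$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:amalg}, $b \oplus c$ extends $b$ and $c$. Each member of $\Fin(b \oplus c)$ is above the meet of a member of $\Fin(b)$ and a member of $\Fin(c)$, and so it lies in $G$. Let $e = (b \oplus c)^{G,K}$ for a large $K$. By the hypothesis on $G$, this changes no value on $F(B)$ or $F(C)$.
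\end{proof}

\begin{lemma}\label{lem:isolated}
Let $A$ be a finite subset of a model of $T$, and let the cost function $d$ on $B \supseteq A$ be a type over $A$. The following are equivalent:
\begin{enumerate}
	\item $d$ is isolated over $A$.
	\item For each $\beta \in F(B)$ with $d(\beta) = \infty$, there is $\alpha \in F(A)$ with $d(\alpha) = \infty$ and $d(\beta \to \alpha) < \infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:qe}, (1) holds if and only if, for some $N$, the only cost function $e$ on $B$ with $e \res A = d \res A$ and $e \equiv_N d$ is $d$ itself.

Assume (2). Let $N$ be the largest finite value of $d$, and let $e$ be as above. Then $e$ agrees with $d$ on $\Fin(d)$. If $d(\beta) = \infty$, take $\alpha$ as in (2). Since $\beta \wedge (\beta \to \alpha) \leq \alpha$,
\[ \infty = e(\alpha) \leq e(\beta) + e(\beta \to \alpha) \leq e(\beta) + N. \]
So $e(\beta) = \infty$. Thus $e = d$.

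Now assume that (2) fails for $\beta$. Let $G = \{\theta \in F(B) : d(\beta \to \theta) < \infty\}$. This is the filter generated by $\Fin(d)$ and $\beta$. By the choice of $\beta$, we have $G \cap F(A) \subseteq \Fin(d)$. Given $N$, choose $K$ larger than $N$ and than every finite value of $d$. Then $e = d^{G,K}$ satisfies $e \res A = d \res A$ and $e \equiv_N d$, but $e(\beta) = K \neq d(\beta)$. So (1) fails.
\end{proof}

\noindent In algebraic terms, (2) says that every element of $\HH(d)$ other than $\top$ lies below an element of $\HH(d \res A)$ other than $\top$. The element $s$ of Lemma \ref{lem:plus} lies above all elements other than $\top$. So a single point which represents $s$ can isolate an arbitrarily complicated type.

\begin{theorem}\label{thm:powerful}
Let $A$ be a finite subset of a model of $T$. There is a non-isolated $1$-type $q$ over $A$ such that every model containing $A$ and a realization of $q$ realizes all types over $A$.
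\end{theorem}
\begin{proof}
Let $c$ be the cost function of $A$, and fix a new point $u$. Given a cost function $b$ extending $c$ on a finite set $B \supseteq A$ with $u \notin B$, let
\[ h_b \colon F(B \cup \{u\}) \to \HH(b)^+ \]
be the homomorphism which sends each $x \in B$ to $[x]$ and sends $u$ to $s$. Let $G_b$ be the filter $h_b^{-1}(\top)$. By Lemma \ref{lem:plus}, both $\HH(b)$ and $\HH(c)^+$ are subalgebras of $\HH(b)^+$. So $h_b$ restricts to the quotient map on $F(B)$, and to $h_c$ on $F(A \cup \{u\})$. Hence
\begin{equation}\label{eq:traces}
G_b \cap F(B) = \Fin(b) \qquad\text{and}\qquad G_b \cap F(A \cup \{u\}) = G_c.
\end{equation}
Also $u \notin G_b$.

First we define $q$. Apply Lemma \ref{lem:glue} to $c$, the cost function on $\{u\}$ which gives $u$ infinite cost, and the filter $G_c$. We get a cost function $q$ on $A \cup \{u\}$ which extends $c$ and has $\Fin(q) = G_c$. If $\alpha \in F(A)$ has infinite cost, then $h_c(u \to \alpha) = s \to [\alpha] = [\alpha] \neq \top$, and so $q(u \to \alpha) = \infty$. As $q(u) = \infty$, Lemma \ref{lem:isolated} shows that $q$ is not isolated over $A$.

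Now let $\mc{M}$ be a model containing $A$ and a realization of $q$, which we identify with $u$. Let $b$, on $B \supseteq A$, be any type over $A$. By \eqref{eq:traces} and Lemma \ref{lem:glue}, there is a cost function $e$ on $B \cup \{u\}$ which extends $b$ and $q$ and has $\Fin(e) = G_b$. If $e(\beta) = \infty$, then $h_b(\beta) \neq \top$, so $h_b(\beta) \leq s = h_b(u)$, and so $e(\beta \to u) < \infty$. By Lemma \ref{lem:isolated}, with $\alpha = u$, the type $e$ is isolated over $A \cup \{u\}$. It is therefore realized in $\mc{M}$, and a realization of $e$ realizes $b$ over $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
Part (2) is Theorem \ref{thm:powerful}. When $A = \emptyset$, the type constructed there is the type $p(x)$ which says that $x$ has infinite cost. So $p$ is powerful.

Let $d$ be a cost function on a finite set $B$ in which no point has infinite cost. Then $\bigwedge B$ has finite cost, and hence so does every element of $F(B)$. By Lemma \ref{lem:isolated}, $d$ is isolated over $\emptyset$. So any realization of a non-isolated type has a coordinate which realizes $p$, and every non-isolated type is powerful.
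\end{proof}

The same two lemmas classify the countable models.

\begin{proof}[Proof of Theorem \ref{thm:models}]
Isomorphic models clearly have isomorphic semilattices. Conversely, let $\sigma \colon \HH(\mc{M}) \to \HH(\mc{M}')$ be an isomorphism. Consider the isomorphisms $f \colon A \to A'$ between finite substructures of $\mc{M}$ and $\mc{M}'$ such that $[f(a)] = \sigma[a]$ for all $a \in A$. The empty map is one of these. We will show that they form a back-and-forth system. By symmetry, it is enough to extend $f$ to a given $a^* \in \mc{M} \setminus A$.

Choose a finite $B$ with $A' \subseteq B \subseteq \mc{M}'$ and $\alpha^* \in F(B)$ such that $\sigma[a^*] = [\alpha^*]$. Let $b = c_{\mc{M}'} \res B$. Let $v$ be a new point, and let $c$ be the cost function on $A' \cup \{v\}$ copied from $A \cup \{a^*\}$ using $f$. Let $h \colon F(B \cup \{v\}) \to \HH(b)$ send each $x \in B$ to $[x]$ and send $v$ to $[\alpha^*]$, and put $G = h^{-1}(\top)$. Then $G \cap F(B) = \Fin(b)$. If $\bar{a}$ enumerates $A$, then $h(\varphi(f(\bar{a}),v)) = \sigma[\varphi(\bar{a},a^*)]$ for all $\varphi$. As $\sigma$ is injective, this gives $G \cap F(A' \cup \{v\}) = \Fin(c)$. So by Lemma \ref{lem:glue} there is $e$ extending $b$ and $c$ with $\Fin(e) = G$.

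Every $\beta \in F(B \cup \{v\})$ has the same image under $h$ as some $\alpha \in F(B)$. So $e$ is isolated over $B$ by Lemma \ref{lem:isolated}, and it has a realization $a' \in \mc{M}'$. Since $v \to \alpha^*$ and $\alpha^* \to v$ are in $G$, we have $[a'] = [\alpha^*] = \sigma[a^*]$. Since $e$ extends $c$, we may put $f(a^*) = a'$. Thus $\mc{M} \cong \mc{M}'$.

It remains to find infinitely many models. Call the maximal elements of $H \setminus \{\top\}$ the coatoms of $H$. Let $H_k$ be the Boolean algebra with $k$ coatoms, viewed as a Brouwerian semilattice, and write it as $F(A)/G$ with $A$ finite. Let $c$ be the cost function which is $1$ on $G \setminus \{\top\}$ and $\infty$ outside $G$, so that $\HH(c) = H_k$. Let $\mc{M}_k$ be prime, and hence atomic, over a copy of $(A,c)$. By Lemma \ref{lem:isolated}, every element of $\HH(\mc{M}_k)$ other than $\top$ is below a coatom of $H_k$. So $\HH(\mc{M}_k)$ has exactly $k$ coatoms, and the $\mc{M}_k$ are pairwise non-isomorphic.
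\end{proof}

\section{Closing Chains into Cycles}\label{sec:cycles}

In this section we finish the proof of Theorem \ref{thm:main} by showing that $T$ is NSOP. We will bend an indiscernible sequence into a long cycle, a method used for metric spaces by Casanovas and Wagner \cite{CW} and by Conant and Terry \cite{CT}. This is where it matters that costs are added. A deduction which goes all the way around a long cycle is expensive, and so a fixed formula cannot detect it.

\begin{lemma}\label{lem:cycle}
Let $\chi(\bar{x},\bar{y})$ be an $\mc{L}$-formula. Suppose that in some model $\mc{M}$ of $T$ there are tuples $(\bar{a}_i)_{i \in \omega}$ with $\chi(\bar{a}_i,\bar{a}_j)$ for all $i < j$. Then for every sufficiently large $L$, some model of $T$ contains tuples $(\bar{a}'_i)_{i \in \mathbb{Z}/L\mathbb{Z}}$ with $\chi(\bar{a}'_i,\bar{a}'_{i+1})$ for all $i$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:qe} we may assume that $\chi$ is quantifier-free. Choose $N$ so that it mentions only relations $R_{\varphi,n}$ with $n \leq N$, and let $L \geq N+3$.

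By Ramsey's theorem and compactness we may assume that $(\bar{a}_i)$ is indiscernible. Let $E$ be the set of values of those coordinates which are constant along the sequence, and let $B_i$ be the set of the other entries of $\bar{a}_i$. If coordinate $r$ of one term is equal to coordinate $r'$ of a later term, then by indiscernibility both coordinates are constant. So the sets $E,B_0,B_1,\ldots$ are pairwise disjoint. Matching coordinates gives bijections $B_0 \to B_i$, and under these all of the structures $E \cup B_i \cup B_{i+1}$ are isomorphic over $E$.

For $i \in \mathbb{Z}/L\mathbb{Z}$, take pairwise disjoint copies $B'_i$ of $B_0$ which are disjoint from $E$. Let $\bar{a}'_i$ be the copy of $\bar{a}_0$ in $E \cup B'_i$. Put $X_i = E \cup B'_i \cup B'_{i+1}$, and let $c_i$ be the cost function on $X_i$ copied from $E \cup B_0 \cup B_1$, with $B'_i$ in the role of $B_0$ and $B'_{i+1}$ in the role of $B_1$. Let $e = \bigoplus_i c_i$. We claim that
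\[ e \res X_j \equiv_N c_j \qquad \text{for each $j$.} \]

Since $e \leq c_j$ on $F(X_j)$, it is enough to show that $c_j(\theta) \leq e(\theta)$ whenever $\theta \in F(X_j)$ and $e(\theta) \leq N$. Choose $\varphi_i \in F(X_i)$ with
\[ \bigwedge_i \varphi_i \leq \theta \qquad\text{and}\qquad \sum_i c_i(\varphi_i) = e(\theta). \]
By (C1), at most $N$ of the $\varphi_i$ are different from $\top$. So there is $k \neq j$ with $\varphi_k = \top$. Cut the cycle between $B'_k$ and $B'_{k+1}$. That is, let $f$ be the injection into $\mc{M}$ which fixes $E$ and sends $B'_{k+1+m}$ to $B_m$, coordinate by coordinate, for $0 \leq m < L$. For every $i \neq k$, the restriction of $f$ to $X_i$ is an embedding of $(X_i,c_i)$ in $\mc{M}$. Applying $f$ to propositions, we have $\bigwedge_{i \neq k} f(\varphi_i) \leq f(\theta)$. So, by (C2) in $\mc{M}$,
\[ c_j(\theta) = c_{\mc{M}}(f(\theta)) \leq \sum_{i \neq k} c_{\mc{M}}(f(\varphi_i)) = \sum_{i \neq k} c_i(\varphi_i) = e(\theta). \]
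This proves the claim.

By Lemma \ref{lem:qe}, the finite structure $(\bigcup_i X_i,e)$ embeds in a model of $T$. By the claim, each pair $(\bar{a}'_j,\bar{a}'_{j+1})$ satisfies the same equalities, and the same relations $R_{\varphi,n}$ with $n \leq N$, as $(\bar{a}_0,\bar{a}_1)$. So it satisfies $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Suppose that $\rho(\bar{x},\bar{y},\bar{b})$ defines a strict partial order with an infinite chain in some model of $T$. By compactness we may assume that it has an infinite increasing sequence. Let $\chi(\bar{x}\bar{z},\bar{y}\bar{w})$ be the formula, without parameters, which says that $\bar{z} = \bar{w}$, that $\rho(\cdot,\cdot,\bar{z})$ is a strict partial order, and that $\rho(\bar{x},\bar{y},\bar{z})$ holds. Then $\chi$ satisfies the hypothesis of Lemma \ref{lem:cycle}. But $\chi$ defines a strict partial order in every model of $T$, and so it has no cycles. This contradiction shows that $T$ is NSOP.
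\end{proof}

\end{document}
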